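\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{SDP}[theorem]{SDP}
\newtheorem{alg}{Algorithm}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\phiv}{\phi^{\mathsf V}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\kparte}{$k$-Part-\textsf{edge}}
\newcommand{\kpartv}{$k$-Part-\textsf{vertex}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{A Short Proof for Planted $k$-way Edge and Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The balanced $k$-way expansion problem asks to split an $n$-vertex graph into
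$k$ equal parts so that the largest edge (or vertex) expansion of a part is as
small as possible. Louis and Venkat studied instances with a planted partition
whose parts contain spanning spectral expanders. They showed how to find $k$
disjoint sets of size $\Omega(n/k)$ whose expansion is $O(k)$ times the optimum.
We give a short proof that treats both kinds of expansion at once. It replaces
their structure theorem for the SDP vectors by a count: a row of the SDP matrix
cannot have most of its mass on each of two planted parts. The proof needs a
weaker hypothesis, and it produces a partition of the whole vertex set with the
factor $O(k)$, where their bound for partitions was $O(k^2)$. For edge expansion,
a change of objective gives $k$ disjoint sets within a constant factor of the
optimum.
\end{abstract}

\section{Introduction}

Expansion measures how cheaply a set of vertices can be separated from the rest
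of a graph, and approximating it is a basic problem in algorithm design. Let
$G=(V,E)$ have $n$ vertices, and let $\emptyset\neq S\subsetneq V$. Write
$E(S,V\setminus S)$ for the edges leaving $S$, and $N(S)$ for the vertices
outside $S$ that have a neighbor in $S$. The \emph{edge expansion} and the
\emph{vertex expansion} of $S$ are
\[
\phi(S)=\frac{n\,|E(S,V\setminus S)|}{|S|\,|V\setminus S|}
\qquad\text{and}\qquad
\phiv(S)=\frac{n\,|N(S)\cup N(V\setminus S)|}{|S|\,|V\setminus S|}\,.
\]

\paragraph{Graph $k$-partitioning.}
Let $\Phi$ be one of $\phi,\phiv$, and let $k\ge2$. A partition of $V$ into $k$
parts is \emph{balanced} if every part has $n/k$ vertices. The quantity to be
approximated is
\[
\OPT=\min_{\{P_1,\dots,P_k\}\text{ balanced}}\ \max_{t\in[k]}\Phi(P_t)\,.
\]
A bi-criteria algorithm is compared with $\OPT$, but it may return sets whose
sizes are only $\Omega(n/k)$. On arbitrary graphs, the algorithms of
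\cite{bfk11,lm14} for edge problems of this kind lose a factor
$O(\sqrt{\log n\log k})$. Louis and Venkat \cite{lv19} showed that on planted
instances the loss can be made independent of $n$. This paper gives a simpler
proof of their result.

\subsection{The $k$-way planted models}

\begin{definition}[{\cite[Definitions 1.1 and 1.2]{lv19}}]\label{def:model}
Both models have parameters $(n,k,\eps,\lambda,d,r)$, with $\lambda,d>0$ and
$r\ge1$. An adversary builds $G$ in three steps.
\begin{enumerate}
\item It picks a balanced partition $S_1,\dots,S_k$ of $V$. On each $S_t$ it
places a graph $H_t$ with all degrees in $[d,rd]$ and with spectral gap (the
second smallest eigenvalue of the normalized Laplacian) at least $\lambda$.
\item In \kparte, it adds any edges it likes, subject to $\phi(S_t)\le\eps rd$
for all $t$.

In \kpartv, it picks sets $T_t\subseteq S_t$ with $|T_t|\le\eps n/k$ and adds any
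edges it likes inside $T_1\cup\dots\cup T_k$.
\item It adds any further edges inside the parts $S_t$.
\end{enumerate}
We take $\Phi=\phi$ in \kparte\ and $\Phi=\phiv$ in \kpartv.
\end{definition}

\subsection{Our Results}

\begin{theorem}\label{thm:main}
For each of the two models there is a deterministic polynomial-time algorithm
with the following guarantee. Given $k$ and an instance with
$\eps\le\lambda/(40kr)$, it returns a partition $W_1,\dots,W_k$ of $V$ such that,
for every $t\in[k]$,
\begin{enumerate}
\item $|W_t|\ge n/(2k)$,
\item $\Phi(W_t)\le 80k\cdot\OPT$.
\end{enumerate}
\end{theorem}

The main results of Louis and Venkat \cite[Theorems 1.3 and 1.4]{lv19} assume
$\eps\le\lambda/(800kr^3)$ and give $k$ disjoint sets of size $\Omega(n/k)$ and
expansion $O(k)\cdot\OPT$. Since $r\ge1$, Theorem~\ref{thm:main} contains both.
It also saves a factor $k$ over their bound $O(k^2)\cdot\OPT$ for partitions
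\cite[Corollary 1.5]{lv19}.

If disjoint sets suffice, a few more lines remove the factor $k$ in the edge
model.

\begin{theorem}\label{thm:edge}
Given $k$ and an instance of \kparte\ with $\eps\le\lambda/(40kr)$, one can find
in polynomial time disjoint sets $W_1,\dots,W_k$ with $|W_t|\ge n/(2k)$ and
$\phi(W_t)\le80\cdot\OPT$ for every $t\in[k]$.
\end{theorem}

\subsection{Proof Overview}

We use essentially the semidefinite program (SDP) of \cite{lv19}. Its solution is
a nonnegative matrix $U$ with row sums at most $n/k$, and the numbers $1-U_{ij}$
serve as distances. As in \cite{lv19}, the spectral gap makes the average
distance inside each $S_t$ small.

From this point, \cite{lv19} prove a structure theorem (their Proposition 3.4).
They show that the vectors of each part concentrate around their centroid, that
the centroids are nearly orthonormal, and hence that there are $k$ well-separated
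cores. Each core is turned into a sparse cut by a truncated line embedding, a
bound on the sizes of balls, and an embedding lemma for each kind of expansion
(their Lemma 3.1 and Appendix A). An invariant of a greedy search then shows that
$k$ disjoint such cuts can be found (their Lemmas 3.2 and 3.3).

We avoid these steps by choosing centers before looking at any cut. Call a vertex
\emph{heavy} if $n/(2k)$ vertices are very close to it, and take any maximal
well-separated set of heavy vertices. By maximality, every $S_t$ is close on
average to some center $z$, so row $z$ of $U$ has mass more than $n/(2k)$ on
$S_t$. No row can do this for two parts, so there are at least $k$ centers. The
centers are separated by construction, and we never need to prove that the
planted parts are. One random radius, shared by all centers, then cuts out the
whole partition.

\subsection{Related Work}

The closest work is \cite{lv19}, and we know of no other proof of its theorems.
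The models, the relaxation and the spectral estimate in Lemma~\ref{lem:close}
come from there. That paper also uses the row sums of $U$, averaged over a part,
to bound inner products of centroids. Our contribution is the observation that
the count in Lemma~\ref{lem:centers}, combined with the standard tools listed
below, can replace both the structure theorem and the analysis of the greedy
search.

\medskip\noindent\textbf{Planted and semi-random models.}
For $k=2$, the use of a planted expander to force many SDP vectors into a small
ball is due to Makarychev, Makarychev and Vijayaraghavan \cite{mmv12} for edge
expansion. Louis and Venkat \cite{lv18} adapted it to vertex expansion. Cutting
out neighborhoods of heavy vertices also appears in \cite{mmv12}, and
\cite{mmv16} recover $k$ communities in a noisy block model by greedily removing
heavy balls.

\medskip\noindent\textbf{Relaxations and rounding.}
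Krauthgamer, Naor and Schwartz \cite{kns09} combined $\ell_2^2$ metrics with
spreading constraints for balanced $k$-partitioning. Passing to well-separated
centers is familiar from $k$-median rounding \cite{cgts02}. Growing balls of one
random radius around terminals, and giving the remaining vertices to the last
part, is the classical way to round multiway cut relaxations; see \cite{ckr00}
and \cite[Chapter 8]{ws11}. Lemma~\ref{lem:round} is that argument. Treating
vertex boundaries as hypergraph cuts is also standard; see \cite{lm16}.

\section{Preliminaries and Notation}

\subsection{Notation}

Put $m=n/k$. Since $H_t$ has positive degrees, $m\ge2$.

We describe both models by a family $\cF$ of subsets of $V$, called
\emph{hyperedges}. In the edge model, $\cF=E$. In the vertex model, $\cF$ has one
member for each $i\in V$, namely the set $N[i]$ consisting of $i$ and its
neighbors. Let $\cut(W)$ count the hyperedges that meet both $W$ and
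$V\setminus W$. The set $N[i]$ does so exactly when
$i\in N(W)\cup N(V\setminus W)$. Hence, in both models,
\begin{equation}\label{eq:phi}
\Phi(W)=\frac{n\,\cut(W)}{|W|\,|V\setminus W|}\,.
\end{equation}

For a partition $\cP=\{P_1,\dots,P_k\}$, let $\cut(\cP)$ count the hyperedges
that lie in no single part. Then
$\max_t\cut(P_t)\le\cut(\cP)\le\sum_t\cut(P_t)$. Let $\beta$ be the minimum of
$\cut(\cP)$ over balanced partitions. By \eqref{eq:phi}, each part of a partition
attaining $\OPT$ has $\cut(P_t)\le(n-m)\OPT/k$, so
\begin{equation}\label{eq:opt}
\beta\le(n-m)\,\OPT\,.
\end{equation}
The planted partition gives a second bound:
\begin{equation}\label{eq:planted}
\beta\le\eps rdn/2\quad\text{(edge model)},\qquad\qquad
\beta\le\eps n\quad\text{(vertex model)}.
\end{equation}
Indeed, in the edge model at most $\eps rdm$ edges leave each $S_t$, and each
crossing edge leaves two parts. In the vertex model, $N[i]$ lies in a single part
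unless $i\in T_1\cup\dots\cup T_k$.

\subsection{One SDP for edge and vertex expansion}\label{sec:sdp}

The variable is a symmetric matrix $U\in\mathbb R^{V\times V}$. Write
\[
D(i,j)=1-U_{ij},\qquad \diam(e)=\max_{i,j\in e}D(i,j),\qquad
B(z,\theta)=\{j\in V: D(z,j)\le\theta\}.
\]

\begin{SDP}\label{sdp}
Minimize $\cost(U)=\sum_{e\in\cF}\diam(e)$ subject to $U\succeq0$ and, for all
$i,j,l\in V$,
\[
U_{ii}=1,\qquad U_{ij}\ge0,\qquad \sum_{v\in V}U_{iv}\le m,\qquad
D(i,l)\le D(i,j)+D(j,l).
\]
\end{SDP}

A feasible $U$ is the Gram matrix of unit vectors $u_i$, and
$D(i,j)=\frac12\|u_i-u_j\|^2$. Given a balanced partition $\cP$, set $U_{ij}=1$
if $i$ and $j$ share a part and $U_{ij}=0$ otherwise. This matrix is feasible and
has cost $\cut(\cP)$, so the SDP optimum is at most $\beta$. We only need an
approximate solution. In Sections~\ref{sec:round} and~\ref{sec:centers}, $U$ is
any feasible matrix with
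\begin{equation}\label{eq:cost}
\cost(U)\le2\beta\,.
\end{equation}

\paragraph{Numerical precision.}
If $\beta=0$, some balanced partition has no crossing edge. Each $S_t$ is
connected because $\lambda>0$, so it is a part of that partition. Thus $G$ has
$k$ components of size $m$, and returning them satisfies both theorems. This case
is easy to detect, so from now on we assume $\beta\ge1$.

In the off-diagonal coordinates, the feasible set lies in the unit cube. It
contains the cube $[0,1/n]^{\binom n2}$, where $U$ is diagonally dominant, row
sums are at most $2$, and distances between distinct vertices lie in $[1/2,1]$.
The ellipsoid method \cite{gls88} therefore finds, in polynomial time, a feasible
rational $U$ whose cost is within an additive $1$ of the optimum. This gives
\eqref{eq:cost}.

\section{Bi-criteria Guarantees in the Planted Models}

Call a vertex $z$ \emph{heavy} if $|B(z,1/10)|\ge m/2$. Call a set of vertices
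\emph{separated} if any two of its members are at distance more than $2/5$. We
first show that $k$ separated heavy vertices are enough, and then that they are
easy to find.

\subsection{Rounding from $k$ centers}\label{sec:round}

Given separated heavy vertices $z_1,\dots,z_k$ and a radius
$\theta\in[1/10,1/5]$, let $\cW_\theta$ consist of the sets
\[
W_t=B(z_t,\theta)\quad(t<k),\qquad\qquad
W_k=V\setminus(W_1\cup\dots\cup W_{k-1}).
\]

\begin{lemma}\label{lem:round}
Every $\cW_\theta$ is a partition of $V$ into $k$ parts of size at least $m/2$.
For some $\theta$ we have $\cut(\cW_\theta)\le10\cost(U)$.
\end{lemma}

\begin{proof}
The $k$ balls $B(z_t,\theta)$ are disjoint because the centers are separated, and
each has at least $m/2$ vertices because the centers are heavy. The last ball
lies in $W_k$. This proves the first claim.

Now choose $\theta$ uniformly from $[1/10,1/5]$. Fix $e\in\cF$, and let $a$ be
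the minimum of $D(z_t,i)$ over $t<k$ and $i\in e$. If $\theta<a$, then
$e\subseteq W_k$. If $\theta\ge a+\diam(e)$, the triangle inequality gives
$e\subseteq W_t$ for a minimizing $t$. So $e$ is cut with probability at most
$10\diam(e)$. Summing over $e$ bounds the expectation of $\cut(\cW_\theta)$ by
$10\cost(U)$.
\end{proof}

\subsection{Showing that there are $k$ centers}\label{sec:centers}

Assume that $\eps\le\lambda/(40kr)$.

\begin{lemma}\label{lem:close}
Every $S_t$ contains a vertex $v_t$ with $\sum_{j\in S_t}D(v_t,j)\le m/20$.
\end{lemma}

\begin{proof}
Let $L=\sum_{\{i,j\}\in E(H_t)}D(i,j)$. In the edge model, $L\le\cost(U)$. In the
vertex model, each $i\in S_t$ lies on at most $rd$ edges of $H_t$, all contained
in $N[i]$, so $2L\le rd\cdot\cost(U)$. In both cases \eqref{eq:planted} and
\eqref{eq:cost} give $L\le\eps rdn$.

By the variational characterization of the spectral gap, every
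$x\in\mathbb R^{S_t}$ satisfies
\[
\sum_{\{i,j\}\in E(H_t)}(x_i-x_j)^2
\ \ge\ \lambda\min_{c\in\mathbb R}\sum_{i\in S_t}\deg_{H_t}(i)\,(x_i-c)^2
\ \ge\ \frac{\lambda d}{2m}\sum_{i\in S_t}\sum_{j\in S_t}(x_i-x_j)^2 .
\]
The second step uses $\deg_{H_t}(i)\ge d$ and
$\min_c\sum_i(x_i-c)^2=\frac1{2m}\sum_i\sum_j(x_i-x_j)^2$. Apply this to each
coordinate of the vectors $u_i$ and add. We obtain
\[
\frac1m\sum_{i\in S_t}\sum_{j\in S_t}D(i,j)\ \le\ \frac{2L}{\lambda d}
\ \le\ \frac{2\eps rk}{\lambda}\,m\ \le\ \frac m{20}\,.
\]
Let $v_t$ be the vertex $i$ with the smallest inner sum.
\end{proof}

\begin{lemma}\label{lem:centers}
Every inclusion-maximal separated set $Z$ of heavy vertices has $|Z|\ge k$.
\end{lemma}

\begin{proof}
Fix $t$. By Lemma~\ref{lem:close}, at most $m/2$ vertices of $S_t$ are farther
than $1/10$ from $v_t$, so $v_t$ is heavy. By maximality, some $z\in Z$, possibly
$v_t$ itself, has $D(z,v_t)\le2/5$. The triangle inequality gives
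\[
\sum_{j\in S_t}U_{zj}\ =\ m-\sum_{j\in S_t}D(z,j)
\ \ge\ m-\frac{2m}5-\frac m{20}\ >\ \frac m2\,.
\]
Row $z$ of $U$ is nonnegative and sums to at most $m$, so the same $z$ cannot
serve two values of $t$.
\end{proof}

\begin{alg}\label{alg}
The input is $G$ and $k$.
\begin{enumerate}
\item Compute a feasible solution $U$ of SDP~\ref{sdp} satisfying
\eqref{eq:cost}.
\item Scan the heavy vertices in any order, keeping each one that is at distance
more than $2/5$ from all those kept so far. Let $z_1,\dots,z_k$ be the first $k$
vertices kept.
\item Return the partition $\cW_\theta$, $\theta\in[1/10,1/5]$, that minimizes
$\cut(\cW_\theta)$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step 2 of Algorithm~\ref{alg} finds $k$ vertices by Lemma~\ref{lem:centers}. In
step 3 it is enough to try $\theta=1/10$ and the values $D(z_t,j)$ that lie in
the interval, so the running time is polynomial. By Lemma~\ref{lem:round},
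\eqref{eq:cost} and \eqref{eq:opt}, every part of the output has $|W_t|\ge m/2$
and
\[
\cut(W_t)\le\cut(\cW_\theta)\le20\beta\le20(n-m)\,\OPT .
\]
The other $k-1$ parts give $|V\setminus W_t|\ge(k-1)m/2=(n-m)/2$. By
\eqref{eq:phi},
\[
\Phi(W_t)\le\frac{n\cdot20(n-m)\,\OPT}{(m/2)\cdot(n-m)/2}=80k\cdot\OPT .
\qedhere
\]
\end{proof}

\subsection{A constant factor for edge expansion}

This section is not needed for the theorems of \cite{lv19}.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $\gamma=(n-m)\OPT/k$. By \eqref{eq:phi}, this is the least value of
$\max_t\cut(P_t)$ over balanced partitions, so $1\le\gamma\le\eps rdm$. Keep the
constraints of SDP~\ref{sdp}, but minimize the convex piecewise linear function
\[
F(U)=\max\Bigl\{\ \frac2k\cost(U),\ \
\max_{z\in V}\sum_{\{i,j\}\in E}|U_{zi}-U_{zj}|\ \Bigr\}.
\]
For the matrix of a balanced partition, the two terms are the average and the
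maximum of the numbers $\cut(P_t)$. So the optimum is at most $\gamma$, and as in
Section~\ref{sec:sdp} we can compute a feasible $U$ with $F(U)\le2\gamma$.

Then $\cost(U)\le k\gamma\le\eps rdn$. This is the only bound on the cost that
Lemmas~\ref{lem:close} and~\ref{lem:centers} use in the edge model, so step 2 of
Algorithm~\ref{alg} again finds separated heavy vertices $z_1,\dots,z_k$.

For $\theta$ uniform in $[1/10,1/5]$, the ball $B(z_t,\theta)$ cuts an edge
$\{i,j\}$ with probability at most $10|U_{z_ti}-U_{z_tj}|$. Choosing the best
radius in this interval for each $t$ separately gives balls $W_t$ with
$\cut(W_t)\le20\gamma$. As before, they are disjoint and have size at least
$m/2$. Hence
\[
\phi(W_t)\le\frac{n\cdot20\gamma}{(m/2)\cdot(n-m)/2}=80\cdot\OPT .\qedhere
\]
\end{proof}

{\small
\begin{thebibliography}{CGTS02}

\bibitem[BFK+11]{bfk11}
N.~Bansal, U.~Feige, R.~Krauthgamer, K.~Makarychev, V.~Nagarajan, J.~Naor, and
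R.~Schwartz.
Min-max graph partitioning and small set expansion.
In \emph{FOCS}, pages 17--26, 2011.

\bibitem[CGTS02]{cgts02}
M.~Charikar, S.~Guha, \'E.~Tardos, and D.~B. Shmoys.
A constant-factor approximation algorithm for the $k$-median problem.
\emph{J. Comput. Syst. Sci.}, 65(1):129--149, 2002.

\bibitem[CKR00]{ckr00}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani.
An improved approximation algorithm for multiway cut.
\emph{J. Comput. Syst. Sci.}, 60(3):564--574, 2000.

\bibitem[GLS88]{gls88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem[KNS09]{kns09}
R.~Krauthgamer, J.~Naor, and R.~Schwartz.
Partitioning graphs into balanced components.
In \emph{SODA}, 2009.

\bibitem[LM14]{lm14}
A.~Louis and K.~Makarychev.
Approximation algorithm for sparsest $k$-partitioning.
In \emph{SODA}, pages 1244--1255, 2014.

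\bibitem[LM16]{lm16}
A.~Louis and Y.~Makarychev.
Approximation algorithms for hypergraph small-set expansion and small-set vertex
expansion.
\emph{Theory of Computing}, 12, 2016. arXiv:1404.4575.

\bibitem[LV18]{lv18}
A.~Louis and R.~Venkat.
Semi-random graphs with planted sparse vertex cuts: Algorithms for exact and
approximate recovery.
In \emph{ICALP}, pages 101:1--101:15, 2018. arXiv:1805.09747.

\bibitem[LV19]{lv19}
A.~Louis and R.~Venkat.
Planted models for $k$-way edge and vertex expansion.
In \emph{FSTTCS}, pages 23:1--23:15, 2019.
Statement numbers refer to arXiv:1910.08889.

\bibitem[MMV12]{mmv12}
K.~Makarychev, Y.~Makarychev, and A.~Vijayaraghavan.
Approximation algorithms for semi-random partitioning problems.
In \emph{STOC}, pages 367--384, 2012. arXiv:1205.2234.

\bibitem[MMV16]{mmv16}
K.~Makarychev, Y.~Makarychev, and A.~Vijayaraghavan.
Learning communities in the presence of errors.
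In \emph{COLT}, pages 1258--1291, 2016. arXiv:1511.03229.

\bibitem[WS11]{ws11}
D.~P. Williamson and D.~B. Shmoys.
\emph{The Design of Approximation Algorithms}.
Cambridge University Press, 2011.

\end{thebibliography}
}

\end{document}
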